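\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fh}{{\mathfrak{h}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

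\title[Four-loop diagrams and the $\fso$ weight system]{Four-Loop Jacobi Diagrams\\ and the Universal $\fso$ Weight System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the space of connected Jacobi diagrams with four loops, for every number of legs. Its dual is the direct sum of the invariants of positive degree of two finite groups, the automorphism groups of the root lattices $A_4$ and $D_4$. It follows that the universal $\fso$ weight system of Kazarian and Yang is injective on primitive elements with at most four loops, in all orders. In particular, the colored Kauffman polynomials of a knot determine its Kontsevich integral through four loops. The universal $\fgl$ weight system is not injective in this range, and we compute the dimension of its kernel.

The proof reads a four-loop weight system as a cycle of codimension one in Voronoi's decomposition of the cone of positive quaternary forms.
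\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weight systems and the number of loops}
Our terminology is that of~\cite{BN,CDM}, and diagrams are taken with rational coefficients. Let $\cA=\bigoplus\cA_n$ be the Hopf algebra of chord diagrams modulo the $4$-term relations. By Kontsevich's theorem~\cite{Ko}, linear functions on $\cA_n$, or \emph{weight systems}, are the symbols of Vassiliev invariants of order~$n$ of framed knots.

The algebra $\cA$ is freely generated by its primitive elements. The symmetrization map~$\chi$ identifies these with linear combinations of connected open Jacobi diagrams modulo the AS and IHX relations. Let $\cB^g_k$ be the space of such diagrams with first Betti number~$g$ (the number of \emph{loops}) and with $k\ge1$ legs. They have order $n=g+k-1$. Thus, describing all Vassiliev invariants amounts to describing all the spaces~$\cB^g_k$.

For $g=0$ there is only the strut, and for $g=1$ there are only the wheels with an even number of legs. The cases of two and three loops were treated by Dasbach~\cite{D2} and completed by Moskovich and Ohtsuki~\cite{MO}. For four loops, Kuperberg~\cite{Ku} recently settled the case of odd~$k$. These results give
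\begin{equation}\label{eq:odd}
\cB^g_k=0\qquad\text{for odd $k$ and $g\le4$.}
\end{equation}
To our knowledge, for even $k$ the dimension of $\cB^4_k$ has been known only for $k\le8$, from the computer calculations of Kneissler~\cite{Kn}. Beyond that there are lower bounds~\cite{D3} and conjectures~\cite{Br}.

\subsection{Universal $\fgl$ and $\fso$ weight systems}
A metrized Lie algebra $\fg$ defines a weight system $w_\fg$ with values in the center of $U\fg$. Yang~\cite{Y} combined the weight systems $w_{\fgl(N)}$ into a single one, $w_\fgl$. Kazarian and Yang~\cite{KY} constructed its counterpart $w_\fso$, which takes values in $\Q[C_0,C_2,C_4,\dots]$. We need the following properties:
\begin{itemize}
\item an element of $\cA_n$ is annihilated by $w_\fso$ if and only if it is annihilated by $w_{\fso(N)}$ for all $N$, and the same holds for $\fgl$;
\item applied to the Kontsevich integral of a knot, order by order, $w_\fso$ carries the same information as the colored Kauffman polynomials, and $w_\fgl$ the same as the colored HOMFLY polynomials; see~\cite{LM,CDM}.
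\end{itemize}

The basic question is how much of $\cA$ these two weight systems see. Together they separate primitive elements up to order~$12$, see~\cite{BN,Kn}, but Vogel~\cite{V} showed that they do not do so in all orders. Kazarian and Yang compared them on the whole of $\cA_n$ for $n\le7$. They found $w_\fso$ to be the weaker of the two there, although it is not determined by $w_\fgl$.

\subsection{Results of the paper}
We answer this question completely for diagrams with at most four loops. We give an explicit description of all weight systems on $\cB^4_k$, which yields
\begin{multline}\label{eq:series}
1+\sum_{k\ge1}\dim\cB^4_k\;t^k=
\frac{1+t^8}{(1-t^2)(1-t^4)(1-t^6)(1-t^{10})}\\
+\frac{1}{(1-t^2)(1-t^6)(1-t^8)(1-t^{12})}-1 .
\end{multline}
We then show that $w_\fso$ \emph{alone} is injective on diagrams with at most four loops, whereas $w_\fgl$ has a kernel in every odd order starting from~$11$. The problem for five or more loops is not solved here.

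In Sec.~2 we construct the weight systems, state the theorems and reduce them to three propositions. In Sec.~3 we bound $\dim\cB^4_k$ from above by means of Voronoi's decomposition; this is the main step. In Sec.~4 we evaluate our weight systems on the graph $K_{3,3}$, which gives the matching lower bound and the kernel of $w_\fgl$. The Appendix contains the facts on quadratic forms that we use.

The description of diagrams by graphs carrying polynomials is the one used in~\cite{MO,Ku}, and the weight systems attached to surfaces are Bar-Natan's~\cite{BN}. The cone that we attach to a graph is its image under the tropical Torelli map~\cite{CV,BMV}. Its relation to Voronoi's decomposition is studied in~\cite{MV}, and Brown~\cite{Brown} used the same map to pull back differential forms to graph complexes. What we add is the observation that for four loops it turns weight systems into cycles of codimension one, which can be classified.

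\section{Construction of the four-loop weight systems}

\subsection{Diagrams as graphs with polynomials}
Let $g\ge2$. A diagram in which two legs have a common neighbor vanishes by AS. Hence $\cB^g_k$ is spanned by diagrams obtained by attaching $k$ legs to the edges of a connected trivalent graph~$\Gamma$ with first Betti number~$g$. The graph may have loops and multiple edges, and it has a cyclic order at each vertex.

An oriented edge $e$ defines a class $x_e\in H^1(\Gamma;\Z)$, which counts the passages of a cycle through~$e$. It vanishes exactly when $e$ is a bridge. The defining relations among these classes are that $x_e$ changes sign with the orientation of $e$, and that the three edges leaving a vertex add up to zero. By AS and IHX, legs attached to oriented edges obey the same relations. So every $Q\in S^kH^1(\Gamma;\Q)$ defines an element $\Gamma[Q]\in\cB^g_k$, a monomial $x_{e_1}\cdots x_{e_k}$ standing for legs on the edges $e_1,\dots,e_k$.

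For a weight system $w$ on $\cB^g_k$ we write $w(\Gamma)$ for the polynomial function
$$
\theta\mapsto w(\Gamma[\theta^k]),\qquad \theta\in H^1(\Gamma;\Q).
$$
These polynomials determine $w$ and satisfy the AS and IHX relations. In the IHX relation, the cohomology groups of the three graphs are identified by contracting the middle edge. This identification preserves the classes of all the other edges.

\begin{lemma}\label{lem:span}
A weight system on $\cB^g_k$ is determined by its values on graphs with no cuts of one or two edges. For $g=2$ the only such graph is the theta graph, for $g=3$ it is $K_4$, and for $g=4$ they are the triangular prism and $K_{3,3}$.
\end{lemma}

\begin{proof}
If $\Gamma$ has a bridge, it has a bridge $e$ one of whose ends lies on a cycle. The IHX relation at $e$ expresses $\Gamma$ through two graphs in which the new edge lies on this cycle. They have fewer bridges. So we may assume that there are no bridges.

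Let $\{e,e'\}$ be a cut with sides $\Gamma_1,\Gamma_2$, so that $x_e=\pm x_{e'}$. The end of $e$ in $\Gamma_i$ lies on a cycle $C_i\subset\Gamma_i$. Indeed, otherwise both edges of $\Gamma_i$ at this vertex would be bridges of $\Gamma_i$, and one of them would be a bridge of $\Gamma$. In each of the two other terms of the IHX relation at~$e$, the class of the new edge is nonzero on both $C_1$ and $C_2$, while the class of each old edge vanishes on one of them. So these two graphs have no bridges, and they have more distinct classes $\pm x_f$ than $\Gamma$. This number is at most $3g-3$, so the process stops.

For $g=3,4$, a graph without such cuts is a simple cubic graph on four or six vertices, which gives the list.
\end{proof}

\subsection{Weight systems associated with surfaces}
A \emph{thickening} $S$ of $\Gamma$ is obtained by replacing the vertices with discs, oriented by the cyclic orders, and each edge with a band, either untwisted or half-twisted. Let $\eps(S)=\pm1$ be the parity sign of the number of half-twists. Reversing one cyclic order changes the sign of every thickening. The boundary components of $S$, called its \emph{faces}, define classes $b_1,\dots,b_n\in H_1(\Gamma;\Z)$ up to sign. We regard them as linear functions on $H^1(\Gamma;\Q)$. Capping the faces with discs gives a sphere if $n=g+1$, and a projective plane if $n=g$. If $S$ is orientable, we orient the faces as its boundary, so that $\sum b_j=0$.

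Let $R_n$ be the ring spanned by the symmetric polynomials of even degree on the hyperplane $u_1+\dots+u_n=0$. In terms of elementary symmetric functions, it is the even part of $\Q[e_2,\dots,e_n]$.

\begin{definition}
Let $k>0$ be even. For $F\in R_n$ of degree $k$, and for a symmetric polynomial $G$ in $u_1^2,\dots,u_n^2$ of degree $k$ in the $u_i$, put
$$
w^{\fgl}_{n,F}(\Gamma)=\sum_{S\text{ orientable}}\eps(S)\,F(b_1,\dots,b_n),\qquad
w^{\fso}_{n,G}(\Gamma)=\sum_{S}\eps(S)\,G(b_1,\dots,b_n).
$$
Both sums are taken over thickenings with exactly $n$ faces.
\end{definition}

\begin{lemma}\label{lem:state}
These formulas define weight systems on $\cB^g_k$. For $D\in\cB^g_k$, we have $w_\fgl(\chi D)=0$ if and only if all $w^\fgl_{n,F}$ vanish on $D$, and $w_\fso(\chi D)=0$ if and only if all $w^\fso_{n,G}$ vanish on $D$.
\end{lemma}

\begin{proof}
The element $w_\fg(\chi D)\in U\fg$ is the symmetrization of an invariant polynomial $W_\fg(D)$ of degree $k$ on $\fg$, so the two vanish simultaneously. Restrict $W_\fg(D)$ to a Cartan subalgebra, and let $y_1,\dots,y_N$ be the eigenvalues of its element in the standard representation. In Bar-Natan's state sums~\cite{BN}, \cite[Ch.~6]{CDM}, the faces are colored by basis vectors, and a leg contributes the adjoint eigenvalue determined by the two colors along its edge. Thus, up to a nonzero factor depending only on $g$, $k$ and the series,
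$$
W_\fg(\Gamma[Q])=\sum_S\eps(S)\sum_{i_1,\dots,i_n=1}^N Q(y_{i_1}b_1+\dots+y_{i_n}b_n).
$$
Here $n$ is the number of faces of $S$, and $Q$ is regarded as a function on $H_1$. For $\fso(N)$ the sum is over all thickenings. For $\fgl(N)$ it is over oriented ones, and the two orientations contribute equally because $k$ is even.

The right side is a polynomial in the power sums $p_r=\sum y_i^r$, including $p_0=N$. For $\fgl(N)$, no polynomial relation among the $p_r$ holds for all $N$. For $\fso(N)$ the odd power sums vanish, and the same is true of the even ones. The coefficient of $p_{r_1}\cdots p_{r_n}$ is a nonzero multiple of $w^\fgl_{n,F}$, respectively $w^\fso_{n,G}$, for the monomial symmetric function with exponents $r_1,\dots,r_n$. These functions span all admissible $F$ and $G$.
\end{proof}

\subsection{The main theorems}
The automorphism group of the root lattice $A_4$ is $S_5\times\{\pm1\}$, and its ring of invariants is $R_5$. The automorphism group of the root lattice
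$$
D_4=\{u\in\Z^4:\ u_1+u_2+u_3+u_4\text{ is even}\}
$$
is the Weyl group of type $F_4$. It is generated by the signed permutations and the reflection along $(1,1,1,1)$. Its ring of invariants $I\subset\Q[u_1,\dots,u_4]$ is free on generators of degrees $2,6,8,12$. A subscript $k$ will denote the part of degree~$k$.

\begin{theorem}\label{th:main}
For every even $k>0$, the map
$$
(R_5)_k\oplus I_k\longrightarrow(\cB^4_k)^*,\qquad (F,G)\mapsto w^\fgl_{5,F}+w^\fso_{4,G},
$$
is an isomorphism.
\end{theorem}

The ring $R_5$ is a free module over $\Q[e_2,e_4,e_3^2,e_5^2]$ with basis $1$, $e_3e_5$. Hence Theorem~\ref{th:main} and~\eqref{eq:odd} give~\eqref{eq:series}.

\begin{theorem}\label{th:faithful}
1. In every order, $w_\fso$ is injective on the space of primitive elements with at most four loops.

2. In every order, $w_\fgl$ is injective on the space of primitive elements with at most three loops. For four loops,
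$$
\sum_{k\ge1}\dim\ker\bigl(w_\fgl\circ\chi|_{\cB^4_k}\bigr)\,t^k=
\frac{t^8+t^{12}-t^{20}}{(1-t^2)(1-t^6)(1-t^8)(1-t^{12})}.
$$
\end{theorem}

The statement on $w_\fgl$ for at most three loops is essentially contained in~\cite{D2,MO}. We deduce both theorems from three facts, valid for every even $k>0$:
\begin{itemize}
\item $\dim\cB^4_k\le\dim(R_5)_k+\dim I_k$ (Proposition~\ref{prop:upper});
\item if $G\in I_k$ is nonzero, then $w^\fso_{4,G}(K_{3,3})\ne0$ (Proposition~\ref{prop:proj});
\item if $F\in(R_3)_k$ is nonzero, then $w^\fgl_{3,F}(K_{3,3})\ne0$ (Proposition~\ref{prop:torus}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $w^\fgl_{5,F}+w^\fso_{4,G}=0$. The graph $K_{3,3}$ is not planar, so the first summand vanishes on it, and $G=0$ by Proposition~\ref{prop:proj}. The prism has a unique planar thickening, and $\sum b_j=0$ is the only relation among its five faces. Evaluating on the prism therefore gives $F=0$. So the map is injective, and by Proposition~\ref{prop:upper} it is bijective.
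\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:faithful}]
Diagrams of the same order with different numbers of legs give polynomials $W_\fg$ of different degrees. So we may consider each $\cB^g_k$ separately, and by~\eqref{eq:odd} we may assume that $k$ is even. The strut and the wheels give nonzero multiples of $\operatorname{tr}x^2$ and $\operatorname{tr}(\operatorname{ad}x)^k$, which settles $g\le1$.

Let $g=2$ or $3$, and let $\Gamma$ be the theta graph or $K_4$, drawn on the sphere. Its automorphisms extend to the sphere and realize all permutations of the $g+1$ faces, up to a common sign. Each of them reverses the cyclic orders at no vertex or at all $2g-2$ vertices. So for any weight system $w$ the polynomial $w(\Gamma)$ is a symmetric function of the faces. By Lemma~\ref{lem:span}, $w=w^\fgl_{g+1,F}$ for some $F$. This proves the injectivity of $w_\fgl$ for $g\le3$.

For $n\le5$, on the hyperplane $\sum u_i=0$ we have
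$$
\prod_{i=1}^n(1-t^2u_i^2)=(1+e_2t^2+e_4t^4)^2-(e_3t^3+e_5t^5)^2 .
$$
Comparing coefficients expresses $e_2,e_4,e_3^2,e_3e_5,e_5^2$, one after another, through symmetric polynomials in the $u_i^2$. Hence every $F\in R_n$ is the restriction of such a polynomial $\widetilde F$. A thickening with $g+1$ faces is planar, so $w^\fgl_{g+1,F}=w^\fso_{g+1,\widetilde F}$ for $g\le4$. With Theorem~\ref{th:main} and the previous paragraph, this shows that the $w^\fso_{n,G}$ span $(\cB^g_k)^*$ for $2\le g\le4$. Part~1 follows from Lemma~\ref{lem:state}.

For $g=4$, an orientable thickening has $5$, $3$ or $1$ faces, and in the last case $b_1=0$. Evaluating first on $K_{3,3}$ and then on the prism, and using Proposition~\ref{prop:torus}, we see that $(F,F')\mapsto w^\fgl_{5,F}+w^\fgl_{3,F'}$ is injective. So $w_\fgl$ has rank $\dim(R_5)_k+\dim(R_3)_k$, and its kernel has dimension $\dim I_k-\dim(R_3)_k$. Since $R_3=\Q[e_2,e_3^2]$, this gives the stated series.
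\end{proof}

The Kontsevich integral of a knot $K$ with zero framing has the form $Z(K)=\chi\exp z(K)$. Here the exponential is taken with respect to disjoint union, and $z(K)\in\prod_{g,k}\cB^g_k$. The components of $z(K)$ with a given $g$ form the \emph{$g$-loop part} of $Z(K)$.

\begin{corollary}
If two knots have the same colored Kauffman polynomials, then the $g$-loop parts of their Kontsevich integrals coincide for all $g\le4$.
\end{corollary}

\begin{proof}
The colored Kauffman polynomials determine $w_{\fso(N)}(Z(K))$ in each order, and hence $W_{\fso(N)}(\exp z(K))$. Since $W_{\fso(N)}$ is multiplicative, they determine $W_{\fso(N)}(z(K))$ in each order and each polynomial degree. Now apply Theorem~\ref{th:faithful}.
\end{proof}

\section{Weight systems as cycles in the Voronoi decomposition}

Throughout this section, $k>0$ is even and $w$ is a weight system on $\cB^4_k$. Let $L=\Z^4$, with a fixed orientation, and let $V$ be the space of homogeneous polynomials of degree $k$ on $L\otimes\Q$. We also fix an orientation of the ten-dimensional space $S^2L_\R$. The cone of positive definite elements of this space is covered by the Voronoi fan, which is recalled in the Appendix. We call the cones of dimension ten \emph{chambers} and those of dimension nine \emph{walls}.

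\subsection{Marked graphs}
A \emph{marked graph} is a connected graph with all valencies at least three, together with an isomorphism $H^1(\Gamma;\Z)\cong L$. Its edges then define vectors $\pm x_e\in L$, and a cone
$$
\sigma(\Gamma)=\sum_e\R_{\ge0}\,x_e^2\subset S^2L_\R.
$$
The group $\GL(L)$ acts on marked graphs by changing the marking. An \emph{orientation} of a marked graph is an ordering of its edges, up to even permutations.

We use the standard description of signs in the graph complex~\cite{CoV}. For a connected trivalent graph with edge set $E$, a choice of cyclic orders at the vertices, up to an even number of reversals, is equivalent to an orientation of $\R^E\oplus H^1(\Gamma;\R)$. Under this equivalence, the IHX relation is the sum of the three resolutions of a four-valent vertex. Hence $w(\Gamma)\in V$ is defined for every oriented marked trivalent graph, and it has the following properties:
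\begin{itemize}
\item[(W1)] it depends only on the isomorphism class, and it changes sign with the orientation;
\item[(W2)] $w(\gamma\Gamma)=\det\gamma\cdot\gamma\, w(\Gamma)$ for $\gamma\in\GL(L)$;
\item[(W3)] if an oriented marked graph $\Delta$ has one four-valent vertex and all other vertices trivalent, then the values of $w$ on its three resolutions add up to zero, each resolution being oriented by listing the new edge first.
\end{itemize}

Call a marked trivalent graph \emph{regular} if it is a prism or a $K_{3,3}$. By Lemma~\ref{lem:walls} of the Appendix, the nine tensors $x_e^2$ of a regular graph are linearly independent, and $\sigma(\Gamma)$ is a wall. So an orientation of the wall orients $\Gamma$. For an oriented wall $\sigma$ put
$$
c(\sigma)=\sum_{\sigma(\Gamma)=\sigma}w(\Gamma)\in V,
$$
where the sum is over isomorphism classes of regular marked graphs.

\begin{lemma}\label{lem:inj}
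If $c=0$, then $w=0$.
\end{lemma}

\begin{proof}
Let $\Gamma,\Gamma'$ be regular with the same cone. The vectors $x_e$ are primitive, so the two graphs have the same set $\{\pm x_e\}$. This gives a bijection between their edges. Minimal linearly dependent sets of the vectors $x_e$ are the minimal cuts, so the bijection preserves minimal cuts, and therefore cycles. Both graphs are $3$-connected, so by Whitney's theorem~\cite{W} it is induced by an isomorphism of graphs.

The two markings then differ by an automorphism of $L$ sending each $x_e$ to $\pm x_e$. The three vectors at a vertex satisfy only one linear relation, so they receive the same sign. By connectivity the automorphism is $\pm1$. Since $k$ is even and $L$ has even rank, (W2) gives $w(\Gamma')=w(\Gamma)$. Thus $c(\sigma(\Gamma))$ is a positive multiple of $w(\Gamma)$, and Lemma~\ref{lem:span} finishes the proof.
\end{proof}

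\subsection{The cycle condition}

\begin{lemma}\label{lem:cycle}
Let $\tau$ be an oriented eight-dimensional cone of the fan containing a positive definite element. Orient each wall $\sigma\supset\tau$ by a vector pointing into $\sigma$, followed by the orientation of $\tau$. Then $\sum_{\sigma\supset\tau}c(\sigma)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the finite set of isomorphism classes of marked graphs $\Delta$ with eight edges and $\sigma(\Delta)=\tau$. Such a graph has five vertices, one of which is four-valent. Its eight tensors $x_f^2$ form a basis of the span of $\tau$, so the orientation of $\tau$ orients $\Delta$. An automorphism of $\Delta$ preserving the marking fixes every oriented edge, and so is trivial.

Consequently, resolutions of graphs from $\mathcal D$ are in bijection with isomorphism classes of pairs $(\Gamma,e)$, where $\Gamma$ is a marked trivalent graph, $e$ is not a loop, and $\Gamma/e\in\mathcal D$. Summing (W3) over $\mathcal D$ gives
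\begin{equation}\label{eq:sum}
\sum_{(\Gamma,e)}w(\Gamma)=0,
\end{equation}
with $\Gamma$ oriented by $e$ followed by the orientation of $\Gamma/e$. There are three cases.

Suppose that $x_e=0$. Then $e$ is a bridge, and $L$ is a direct sum of sublattices of ranks $r$ and $4-r$, with $1\le r\le3$, each $x_f$ lying in one of them. The tensors $x_f^2$ then span a space of dimension at most $\binom{r+1}2+\binom{5-r}2\le7$. So this case does not occur. In particular, $\Gamma$ has no bridges, and hence no loops.

Suppose that $x_e=\pm x_{e'}$ for some other edge $e'$, which is then unique. The pair $(\Gamma,e')$ also occurs in~\eqref{eq:sum}, and the two orientations of $\Gamma$ differ by the transposition of $e$ and $e'$. By (W1) the two terms cancel. If the two pairs are isomorphic, the single term equals its own negative and vanishes.

In the remaining case the nine vectors are nonzero and distinct up to sign. Then $\Gamma$ has no cuts of one or two edges, so it is regular, and $\tau$ is the facet of $\sigma(\Gamma)$ opposite to $x_e^2$. Each regular graph whose cone contains $\tau$ occurs exactly once in this way. So what remains of~\eqref{eq:sum} is $\sum_{\sigma\supset\tau}c(\sigma)$.
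\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For even $k>0$ we have $\dim\cB^4_k\le\dim(R_5)_k+\dim I_k$.
\end{proposition}

\begin{proof}
We look for a $V$-valued function $\Phi$ on the set of chambers whose jumps are given by~$c$:
\begin{equation}\label{eq:jump}
\Phi(C_+)-\Phi(C_-)=c(\sigma).
\end{equation}
Here $C_\pm$ are the two chambers adjacent to the oriented wall $\sigma$, and $C_+$ is the one inducing the given orientation on it. By Lemma~\ref{lem:cycle}, the total jump along a small loop around a cone of codimension two is zero. The cone of positive definite elements is convex, and the fan is locally finite there. So every generic loop bounds a disc that avoids the cones of codimension at least three, and the total jump along it is zero. Hence $\Phi$ exists, and it is unique up to an additive constant.

An element $\gamma\in\GL(L)$ acts on $S^2L_\R$ with determinant $(\det\gamma)^5=\det\gamma$. So it exchanges the roles of $C_+$ and $C_-$ exactly when $\det\gamma=-1$, and this sign cancels the one in (W2). Therefore the function $C\mapsto\gamma\Phi(\gamma^{-1}C)$ also satisfies~\eqref{eq:jump}, and it differs from $\Phi$ by a constant. These constants form a $1$-cocycle of $\GL(L)$ with values in $V$.

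By Bass, Milnor and Serre~\cite[\S16]{BMS}, $H^1(\SL_n(\Z);V)=0$ for $n\ge3$ and every finite-dimensional representation $V$ over $\Q$. It follows that $H^1(\GL(L);V)=0$. After adding a constant we may thus assume that $\Phi$ is equivariant. This determines it uniquely, since $V$ has no nonzero $\GL(L)$-invariants.

There are just two orbits of chambers, represented by the chambers $C_A$ and $C_D$ of the lattices $A_4$ and $D_4$. We obtain a linear map
$$
(\cB^4_k)^*\longrightarrow V^{\Aut A_4}\oplus V^{\Aut D_4}\cong(R_5)_k\oplus I_k,\qquad
w\mapsto\bigl(\Phi(C_A),\Phi(C_D)\bigr).
$$
If $w$ is in its kernel, then $\Phi=0$, so $c=0$, and $w=0$ by Lemma~\ref{lem:inj}.
\end{proof}

\section{Computations}

\subsection{Coordinates for $K_{3,3}$}
Let $K_{3,3}$ have vertices $r_i$, $s_j$ and edges $(i,j)$ directed from $r_i$ to $s_j$, where $i,j\in\Z/3$. We take the cyclic orders $j\mapsto j+1$ at each $r_i$ and $i\mapsto i+1$ at each $s_j$. The six perfect matchings are
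$$
M_c=\{(i,j):j-i=c\},\qquad M'_d=\{(i,j):i+j=d\},\qquad c,d\in\Z/3 .
$$
Every class in $H^1(K_{3,3};\Q)$ has a unique representative of the form
$$
\theta_{ij}=\tfrac13(X_{j-i}+Y_{i+j}),\qquad X_0+X_1+X_2=Y_0+Y_1+Y_2=0.
$$
Its sum over $M_c$ is $X_c$, and its sum over $M'_d$ is $Y_d$. The nine $4$-cycles of the graph are the differences $M_c-M'_d$, and they take the values $X_c-Y_d$. The six hexagons take the values $X_c-X_{c'}$ and $Y_d-Y_{d'}$.

We use two kinds of symmetries. The shifts of $i$ and $j$ preserve the cyclic orders and shift the indices of $X$ and $Y$ independently. The reflection $i\mapsto-i$ exchanges $X$ and $Y$. It reverses the cyclic orders at three vertices, so it takes each thickening to one of the opposite sign.

\subsection{The projective plane}

\begin{proposition}\label{prop:proj}
If $k>0$ and $G\in I_k$ is nonzero, then $w^\fso_{4,G}(K_{3,3})\ne0$.
\end{proposition}

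\begin{proof}
Consider a thickening with four faces. Their lengths are even, are at least four, and add up to $18$. So the faces are a hexagon and three $4$-cycles. The three edges outside the hexagon form a perfect matching $M$, and each of them lies on two of the $4$-cycles. Hence the $4$-cycles are those passing through the three pairs of edges of $M$. Conversely, each $M$ gives such a thickening. For $M=M_c$ the faces are, up to sign,
\begin{equation}\label{eq:faces}
(X_{c+1}-X_{c+2},\ X_c-Y_0,\ X_c-Y_1,\ X_c-Y_2),
\end{equation}
and for $M'_d$ one exchanges $X$ and $Y$. By the symmetries, the three thickenings of the first kind have one sign, and the other three have the opposite sign.

Put $L=H^1(K_{3,3};\Z)$. The four faces span a subgroup of index two in $H_1(K_{3,3};\Z)$, because $H_1(\R P^2;\Z)=\Z/2$. Each edge lies on two of them. So~\eqref{eq:faces} maps $L$ isomorphically onto the lattice $D_4$. The sum of the squares of the four coordinates is
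$$
T_+=2\sum X_c^2+\sum Y_d^2,
$$
which does not depend on the matching $M_c$. Thus the three maps~\eqref{eq:faces} differ by automorphisms of $D_4$, and they pull $G$ back to one and the same nonzero polynomial $G_+$. It is invariant under the group $W_+=\Aut(L,T_+)\cong\Aut D_4$. In the same way the matchings $M'_d$ give the form $T_-=\sum X_c^2+2\sum Y_d^2$, a group $W_-$ and a polynomial $G_-$. We obtain
\begin{equation}\label{eq:proj}
w^\fso_{4,G}(K_{3,3})=\pm3\,(G_+-G_-).
\end{equation}

Suppose that $G_+=G_-$. Let $H$ be the group of linear transformations of $L_\R$ of determinant $\pm1$ that preserve this polynomial. It is a real algebraic group containing $W_+$ and $W_-$. If $H$ were finite, it would preserve a positive form. This form would be proportional to both $T_+$ and $T_-$, since $W_\pm$ act irreducibly, and that is impossible. So the Lie algebra $\fh$ of $H$ is a nonzero $W_+$-submodule of
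$$
\fsl(4,\R)=\fso(T_+)\oplus\fp,
$$
where $\fp$ is the space of traceless symmetric operators.

Both summands are irreducible under $W_+$. Indeed, under signed permutations $\fso(T_+)$ is irreducible, and $\fp$ is the sum of two nonisomorphic irreducible pieces, the diagonal and the off-diagonal one. The reflection along $(1,1,1,1)$ exchanges $u_1^2-u_2^2$ with $-(u_1-u_2)(u_3+u_4)$, so it preserves neither piece.

If $\fh\supset\fp$, then $\fh=\fsl(4,\R)$, which has no invariants of positive degree. Therefore $\fh=\fso(T_+)$. By symmetry $\fh=\fso(T_-)$ as well, so $T_+$ and $T_-$ are proportional, a contradiction.
\end{proof}

\subsection{The torus}
For $F\in(R_3)_k$ put $f(a,b,c)=F(a-b,b-c,c-a)$. This polynomial is symmetric, even, and invariant under a common translation of its arguments.

\begin{proposition}\label{prop:torus}
We have
\begin{equation}\label{eq:torus}
w^\fgl_{3,F}(K_{3,3})=\sum\pm f(a,b,c),
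\end{equation}
where the sum is over the twenty triples chosen from $X_0,X_1,X_2,Y_0,Y_1,Y_2$, and the sign is $+$ if the triple contains at least two of the $X_c$. If $k>0$ and $F\ne0$, this polynomial is nonzero.
\end{proposition}

\begin{proof}
An orientable thickening is a choice of cyclic orders at the six vertices, up to reversing all of them. So there are $32$ of them. The untwisted one has sign $+$ and faces $X_c-X_{c-1}$, which gives the triple $(X_0,X_1,X_2)$. Its reflection gives $(Y_0,Y_1,Y_2)$ with sign $-$. In either of these two, reversing a single vertex merges the three faces into one; this accounts for twelve more thickenings.

Now reverse $r_0$ and $s_0$ in the untwisted thickening. The sign is $+$, and two of the faces are the cycles $r_0s_0r_2s_1$ and $r_1s_0r_0s_2$, with values $Y_0-X_1$ and $X_2-Y_0$. The remaining sides form a single face with value $X_1-X_2$. This gives the triple $(Y_0,X_1,X_2)$. Its images under the shifts and the reflection are the last $18$ thickenings, and~\eqref{eq:torus} follows.

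By translation invariance, we may substitute in~\eqref{eq:torus} any numbers with $\sum X_c=\sum Y_d$. Take $X=(a,-a,c)$ and $Y=(b,-b,c)$. Put $\kappa=f(1,0,0)$, so that $f(a,c,c)=\kappa(a-c)^k$, and put
$$
\psi(a,c)=2f(a,-a,c)+\kappa\bigl((a-c)^k+(a+c)^k\bigr).
$$
The terms $f(\pm a,\pm b,c)$ cancel in pairs, and~\eqref{eq:torus} becomes
\begin{equation}\label{eq:psi}
\psi(a,c)-\psi(b,c)+\psi(a,b)-\psi(b,a).
\end{equation}

Suppose that this vanishes identically. Then $\psi(a,c)-\psi(0,c)$ does not depend on $c$, so $\psi=\alpha a^k+\beta c^k$. Substituting back into~\eqref{eq:psi} gives $\beta=2\alpha$. From the definition, $\beta=\psi(0,1)=4\kappa$ and $\alpha+\beta=\psi(1,1)=3\cdot2^k\kappa$. Hence $6\kappa=3\cdot2^k\kappa$. Since $k\ge2$, we get $\kappa=0$, then $\psi=0$, and $f(a,-a,c)=0$. Every triple is a translate of one of this form, so $f=0$.
\end{proof}

The proofs of Theorems~\ref{th:main} and~\ref{th:faithful} are now complete.

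\subsection{Small orders}
Here are the first dimensions given by the two theorems. For $k\le8$, the values of $\dim\cB^4_k$ agree with those found by computer in~\cite{Kn}.
$$
\begin{array}{c|cccccccc}
k&2&4&6&8&10&12&14&16\\
\text{order}&5&7&9&11&13&15&17&19\\\hline
\dim(R_5)_k&1&2&3&5&7&10&13&17\\
\dim I_k&1&1&2&3&3&5&6&7\\
\dim\cB^4_k&2&3&5&8&10&15&19&24\\
\dim\ker w_\fgl&0&0&0&1&1&2&3&4
\end{array}
$$

The first element of the kernel of $w_\fgl$ can be written down by hand. Let $\theta_1,\theta_2,\theta_3$ be the classes on $K_{3,3}$ with coordinates $(X;Y)$ equal to
$$
(1,-1,0;\,0,0,0),\qquad(1,1,-2;\,0,0,0),\qquad(2,-2,0;\,1,-1,0).
$$
The space $(R_3)_8$ has the basis $e_2^4$, $-e_2e_3^2$. Take also $G=(u_1^2+\dots+u_4^2)^4\in I_8$. Formulas~\eqref{eq:torus} and~\eqref{eq:proj} give the following values on $K_{3,3}$:
$$
\begin{array}{c|ccc}
&\theta_1&\theta_2&\theta_3\\\hline
w^\fgl_{3,\,e_2^4}&324&20196&94140\\
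w^\fgl_{3,\,-e_2e_3^2}&48&1512&9360\\
G_+-G_-&240&19440&84240
\end{array}
$$
Consider the element
$$
h=10809\,K_{3,3}[\theta_1^8]+344\,K_{3,3}[\theta_2^8]-111\,K_{3,3}[\theta_3^8]\in\cB^4_8 .
$$
The first two rows vanish on it, and the third takes the value $-69120$. So $\chi h$ is a primitive element of order $11$ with $w_\fgl(\chi h)=0$ and $w_\fso(\chi h)\ne0$.

\section*{Concluding remarks and perspectives}
\begin{itemize}
\item The cones of $g$-loop graphs have dimension at most $3g-3$ in a space of dimension $g(g+1)/2$. For $g=4$ they form a hypersurface, as Jacobians do in the classical Schottky problem. For $g=5$ the codimension is three, and our argument gives no upper bound. Do $w_\fgl$ and $w_\fso$ still separate diagrams with five loops?

\item By Theorem~\ref{th:main}, the four-loop part of the Kontsevich integral amounts to two invariant power series in four variables, one of type $A_4$ and one of type $F_4$. Which pairs of series come from knots?

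\item Rational coefficients were used, among other places, in the vanishing of $H^1(\GL_4(\Z);V)$. Over $\Z$, the same construction should relate torsion in the space of four-loop diagrams to torsion in the cohomology of $\GL_4(\Z)$. It would be interesting to make this precise.
\end{itemize}

\appendix
\section{The Voronoi decomposition in dimension four}

Let $L$ be a lattice and $T$ a positive definite quadratic form on $L_\R$. Let $\sigma(T)\subset S^2L_\R$ be the cone generated by the tensors $x^2$, where $x$ runs over the shortest nonzero vectors of $L$ with respect to $T$. We use two classical theorems; see~\cite{Vor,Ma}.
\begin{itemize}
\item (Voronoi) The cones $\sigma(T)$, together with the origin, form a $\GL(L)$-invariant fan. It covers the open cone of positive definite elements and is locally finite there.
\item (Korkine and Zolotareff) If $L$ has rank four, the cones of maximal dimension form two orbits. They are represented by the forms that make $L$ isometric to $A_4$ and to $D_4$.
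\end{itemize}
The group $\Aut(L,T)$ clearly preserves $\sigma(T)$. The next statement is a special case of the results of~\cite{MV}; we include a direct check.

\begin{lemma}\label{lem:walls}
For a marked prism or $K_{3,3}$, the nine tensors $x_e^2$ are linearly independent and generate a cone of the Voronoi fan.
\end{lemma}

\begin{proof}
Draw the prism on the sphere. Evaluation on the five faces identifies $H^1$ with the lattice $A_4\subset\Z^5$. The edge separating the faces $i$ and $j$ goes to the root $\pm(\epsilon_i-\epsilon_j)$, where $\epsilon_i$ is the standard basis. Nine of the ten pairs of faces are adjacent. The squares of the ten pairs of roots are linearly independent and generate the chamber of $A_4$. So the cone of the prism is a facet of this chamber.

For $K_{3,3}$, the group $H^1$ is generated by the classes $x_{ij}$ of the edges, with the relations $\sum_ix_{ij}=\sum_jx_{ij}=0$. Let $\alpha_0,\alpha_1,\alpha_2$ be roots of $A_2$ with zero sum. Then $x_{ij}\mapsto\alpha_i\otimes\alpha_j$ identifies $H^1$ with $A_2\otimes A_2$. This is the lattice of integer $3\times3$ matrices with zero row and column sums, with the sum of the squares of the entries as the form.

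A nonzero matrix of this kind has at least two nonzero rows, each with at least two nonzero entries. So its norm is at least four, with equality exactly for the matrices $\pm\alpha_i\otimes\alpha_j$. Thus the cone of $K_{3,3}$ is $\sigma(T)$ for this form. Finally, the three tensors $\alpha_i^2$ are linearly independent, hence so are the nine tensors $\alpha_i^2\otimes\alpha_j^2$, and these are the $(\alpha_i\otimes\alpha_j)^2$ up to a permutation of the factors.
\end{proof}

\end{document}
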